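\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage[unicode]{hyperref}

\newcommand{\MAc}{\mathsf{MA}_{\mathfrak c}(\mathcal P(\omega)/\mathrm{fin})}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Small non-pseudocompact MAD families]{Small maximal almost disjoint families with non-pseudocompact hyperspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Guzm\'an, Hru\v s\'ak, Rodrigues, Todor\v cevi\'c and Tomita that, consistently, some maximal almost disjoint family of size less than $\mathfrak c$ has a non-pseudocompact Vietoris hyperspace. The family is added by a single forcing with finite conditions. It can have size $\omega_1$, which answers a question of Rodrigues and Tomita. We also prove directly the companion theorem that all maximal almost disjoint families have pseudocompact hyperspaces exactly when $\MAc$ holds.
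\end{abstract}

\maketitle

\section{Introduction and notation}

Let $N$ be a countably infinite set. An \emph{almost disjoint (AD) family} on $N$ is an infinite family $\mathcal A$ of infinite subsets of $N$ with pairwise finite intersections. It is \emph{maximal (MAD)} if every infinite subset of $N$ has infinite intersection with one of its members. The \emph{Mr\'owka--Isbell space} $\Psi(\mathcal A)$ is the set $N\cup\mathcal A$, in which $U$ is declared open when $A\setminus U$ is finite for all $A\in U\cap\mathcal A$.

For a space $X$, the \emph{Vietoris hyperspace} $\exp(X)$ consists of the nonempty closed subsets of $X$. It has as a subbase the sets
\[
U^+=\{F\in\exp(X):F\subseteq U\}\quad\text{and}\quad U^-=\{F\in\exp(X):F\cap U\neq\emptyset\},
\]
for $U$ open in $X$. A space is \emph{pseudocompact} if it carries no unbounded continuous real-valued function. As in \cite{GHRTT}, we call the family $\mathcal A$ \emph{pseudocompact} when $\exp(\Psi(\mathcal A))$ is.

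The study of these families goes back to the question of J. Ginsburg \cite{Ginsburg} of which spaces have pseudocompact hyperspaces. M. Hru\v s\'ak, F. Hern\'andez-Hern\'andez and I. Mart\'inez-Ruiz \cite{HHM} proved that every MAD family is pseudocompact if $\mathfrak p=\mathfrak c$, and that some MAD family is not if $\mathfrak h<\mathfrak c$. Their counterexample has size $\mathfrak c$. V. Rodrigues and A. Tomita \cite{RT} found consistent examples of pseudocompact MAD families of size $\omega_1<\mathfrak c$. They asked whether all MAD families of minimum size, and in particular those of size $\omega_1$, are pseudocompact \cite[Problem 2]{RT}.

The two main results of O. Guzm\'an, M. Hru\v s\'ak, V. Rodrigues, S. Todor\v cevi\'c and A. Tomita are the following.

\begin{theorem}[{\cite[Theorems 2.4 and 4.2]{GHRTT}}]\label{source}\leavevmode
\begin{enumerate}
\item Every MAD family is pseudocompact if and only if $\MAc$ holds.
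\item It is consistent with {\sf ZFC} that some MAD family of size less than $\mathfrak c$ is not pseudocompact.
\end{enumerate}
\end{theorem}

By (2), pseudocompact MAD families need not \emph{exist generically}: there may be an AD family of size less than $\mathfrak c$ which is contained in none of them. In contrast, V. Rodrigues and F. Ynone \cite{RY} recently showed that they do exist generically if $\mathfrak b=\mathfrak c$.

Part (2) is by far the harder one, and the only proof known to us is that of \cite{GHRTT}. It produces a family of size $\omega_2$, with $\mathfrak c=\omega_3$, by a finite support iteration of three kinds of forcing. Proving maximality there requires normal forms for conditions, a compactness lemma for the iteration, and the amalgamation of a condition with an extension of its copy in an elementary submodel.

In this note we prove (2) using one forcing with finite conditions (Theorem \ref{main}). The family may have any prescribed uncountable size below $\mathfrak c$. Taking size $\omega_1$ gives a consistent negative answer to the question of Rodrigues and Tomita, which to our knowledge is new. We also give a proof of (1) that does not pass through base trees (Theorem \ref{char}). No result of \cite{GHRTT}, \cite{HHM} or \cite{RT} is assumed.

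Several ideas are borrowed. Testing pseudocompactness on the levels of the binary tree comes from \cite{HHM}. From \cite{GHRTT} we keep the plan of dividing the family into $\omega_1$ pieces, so that an accumulation point contains at most one member of each piece. Our forcing is Hechler's forcing for adding a MAD family \cite{Hechler}, with side conditions as in the almost disjoint coding of Jensen and Solovay \cite{JS}. The proof of maximality adapts the usual one for Hechler's forcing (see \cite[Lemma 12]{BlassSimple}).

The saving comes from the way accumulation points are excluded. In \cite{GHRTT} it is arranged that \emph{any} $\omega_1$ members of the family are almost disjoint from some set meeting every level. This is only needed when the members come from different pieces. By the countable chain condition, every such choice of members is disjoint from a choice whose indices lie in the ground model. It is therefore enough to reserve, before forcing, one branch of the tree for each ground model choice.

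\medskip

We write $A\subseteq^*B$ if $A\setminus B$ is finite. Subsets of $[\omega]^\omega$ are called \emph{dense} or \emph{open} with respect to the preorder $\subseteq^*$, and \emph{centered} if all their finite intersections are infinite. The axiom $\MAc$ says that any $\mathfrak c$ dense sets are all met by a single filter. Equivalently, they are all met by a centered family, or by a member of the space $\omega^*$ of free ultrafilters on $\omega$. For $x\in2^\omega$ and $A\subseteq 2^{<\omega}$, let
\[
b_x=\{x\restriction n:n\in\omega\}\quad\text{and}\quad \ell(A)=\{|t|:t\in A\}
\]
be the \emph{branch} determined by $x$ and the set of levels met by $A$. We refer to \cite{BlassHandbook} for cardinal invariants and to \cite{Kunen} for the basic facts about ccc forcing.

\section{Pseudocompactness and \texorpdfstring{$\MAc$}{MAc(P(omega)/fin)}}

We begin with the only topological fact needed in Section \ref{small}. It is essentially a special case of \cite[Lemma 3.1]{HHM} and \cite[Lemma 2.2]{GHRTT}.

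\begin{lemma}\label{levels}
If $\mathcal A$ is a pseudocompact AD family on $2^{<\omega}$, then there is $L\subseteq\mathcal A$ such that
\begin{enumerate}
\item $\{\ell(A):A\in L\}$ is centered, and
\item every branch has infinite intersection with some member of $L$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F_n$ be the $n$-th level of $2^{<\omega}$. Finite sets of nodes are clopen in $\Psi(\mathcal A)$, so $\{F_n\}=F_n^+\cap\bigcap_{t\in F_n}\{t\}^-$ is clopen in the hyperspace. The function sending each $F_n$ to $n$ and all other points to $0$ is unbounded, hence discontinuous at some point $L$. Every neighborhood of $L$ must then contain infinitely many $F_n$.

For a node $t$, the open set $\{t\}^-$ contains only one $F_n$, so $t\notin L$. Thus $L\subseteq\mathcal A$. If $A_0,\dots,A_k\in L$, then $\bigcap_{j\leq k}(\{A_j\}\cup A_j)^-$ is a neighborhood of $L$, which gives (1). If a branch $b_x$ were almost disjoint from all members of $L$, then $U=L\cup(2^{<\omega}\setminus b_x)$ would be open, and $U^+$ would be a neighborhood of $L$ containing no $F_n$. This gives (2).
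\end{proof}

The lemma also leads directly to Theorem \ref{source}(1). The full statement in \cite{GHRTT} has two further clauses, which belong to the theory of Balcar, Pelant and Simon \cite{BPS}. The cardinal $n(\omega^*)$ is the least number of dense open subsets of $\omega^*$ with empty intersection, and $\mathfrak h$ is the least number of dense open subsets of $[\omega]^\omega$ whose intersection is not dense. A \emph{base tree} is a dense subset of $[\omega]^\omega$ which is a tree of height $\mathfrak h$ under $\supseteq^*$, whose levels are MAD families, and in which every node has $\mathfrak c$ immediate successors.\footnote{It makes no difference if density with respect to $\subseteq$ is required. For each node $S$, choose distinct immediate successors $S_n$, $n\in\omega$, and replace $S_n$ by $(S_n\cap S)\setminus n$.} Base trees exist by \cite{BPS}. We use this only for clause c).

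\begin{theorem}[\cite{GHRTT}]\label{char}
The following statements are equivalent.
\begin{enumerate}[label=\alph*)]
\item $\MAc$.
\item All MAD families are pseudocompact.
\item $\mathfrak h=\mathfrak c$ and all base trees have cofinal branches.
\item $n(\omega^*)>\mathfrak c$.
\end{enumerate}
\end{theorem}

\begin{proof}
$a)\rightarrow b)$ Here we follow \cite{GHRTT}. Let $\mathcal A$ be a MAD family on $\omega$ and let $X=\Psi(\mathcal A)$. Suppose that $\varphi:\exp(X)\to\mathbb R$ is continuous and unbounded. As $\omega$ is dense in $X$, its nonempty finite subsets are dense in $\exp(X)$, so there are such sets $F_n$ with $|\varphi(F_n)|>n$.

For $f\in\prod_nF_n$, let $D_f$ consist of the $B\in[\omega]^\omega$ for which $(f(n))_{n\in B}$ converges in $X$. It is dense, because every infinite set has an infinite subset on which $f$ is either constant, or injective with values in one member of $\mathcal A$. Let $\mathcal U\in\omega^*$ meet every $D_f$. Then each $f$ has a limit $z_f$ along $\mathcal U$. Let $L$ be the closure of the set of all $z_f$, and let $U\subseteq X$ be open.

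If $L\in U^-$, then some $z_f$ lies in $U$, so $\{n:F_n\in U^-\}\in\mathcal U$. If $L\in U^+$, choose $f$ with $f(n)\notin U$ whenever $F_n\not\subseteq U$. Since $z_f\in U$, we get $\{n:F_n\in U^+\}\in\mathcal U$. Hence $F_n$ converges to $L$ along $\mathcal U$, which contradicts the continuity of $\varphi$ at $L$.

$b)\rightarrow a)$ Let $D_x$, $x\in2^\omega$, be dense sets. Choose $\mathcal B_x$ maximal among the pairwise almost disjoint subfamilies of $D_x$. By density, every infinite subset of $\omega$ has infinite intersection with a member of $\mathcal B_x$. The sets
\[
A_{x,B}=\{x\restriction n:n\in B\}\qquad(x\in 2^\omega,\ B\in\mathcal B_x)
\]
form an AD family. Extend it to a MAD family on $2^{<\omega}$ and take $L$ from Lemma \ref{levels}. For each $x$, some $A\in L$ has infinite intersection with $b_x$, and hence with some $A_{x,B}$. Then $A=A_{x,B}$ and $\ell(A)=B\in D_x$. So the centered family $\{\ell(A):A\in L\}$ meets every $D_x$.

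$a)\leftrightarrow d)$ The dense open subsets of $\omega^*$ are exactly the sets $\{\mathcal U:\mathcal U\cap D\neq\emptyset\}$ with $D\subseteq[\omega]^\omega$ dense.

$a)\rightarrow c)$ Fix a base tree. Incomparable nodes are almost disjoint, so a free ultrafilter meets the tree in a chain. Applying a) to the downward closures of the levels gives a cofinal branch. Next, enumerate the immediate successors of each node in type $\mathfrak c$, and let $D_\xi$ be the set of all $\xi$-th successors. These sets are dense and pairwise disjoint, so a) gives a chain of size $\mathfrak c$. Thus $\mathfrak h=\mathfrak c$.

$c)\rightarrow a)$ Let $D_\alpha$, $\alpha<\mathfrak c$, be dense sets, which we may assume open. Fix a base tree with levels $\mathcal T_\alpha$. We define MAD families $\mathcal S_\alpha\subseteq D_\alpha$ by recursion. As $\alpha<\mathfrak h$, some MAD family contained in $D_\alpha$ refines $\mathcal T_\alpha$ and every $\mathcal S_\beta$ with $\beta<\alpha$. Obtain $\mathcal S_\alpha$ by replacing each of its members $B$ with a MAD family of size $\mathfrak c$ on $B$. The $\mathcal S_\alpha$ are the levels of a base tree, and a cofinal branch of this tree is a centered family meeting every $D_\alpha$.
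\end{proof}

\section{Small non-pseudocompact MAD families}\label{small}

We turn to Theorem \ref{source}(2). The family will live on $2^{<\omega}$ and will be indexed by $\omega_1\times\kappa$. We call the sets $\{\alpha\}\times\kappa$, for $\alpha<\omega_1$, the \emph{rows}.

\begin{theorem}\label{matrix}
Assume $2^{\omega_1}=\mathfrak c$, and let $\kappa$ be a cardinal with $\omega_1\leq\kappa\leq\mathfrak c$. In the extension by some ccc forcing of size $\mathfrak c$ there is a MAD family $\{A_i:i\in\omega_1\times\kappa\}$ on $2^{<\omega}$, indexed without repetitions, with the following properties.
\begin{enumerate}
\item If $i\neq j$ lie in the same row, then $\ell(A_i)\cap\ell(A_j)$ is finite.
\item If $H\subseteq\omega_1\times\kappa$ has at most one point in each row, then some branch is almost disjoint from all $A_i$ with $i\in H$.
\end{enumerate}
\end{theorem}

Before describing the forcing, we deduce the main result.

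\begin{theorem}\label{main}
It is relatively consistent with {\sf ZFC} that some MAD family of size less than $\mathfrak c$ is not pseudocompact. More precisely, if $2^{\omega_1}=\mathfrak c$ and $\omega_1\leq\kappa\leq\mathfrak c$, then some ccc extension with the same value of $\mathfrak c$ contains a non-pseudocompact MAD family of size $\kappa$.
\end{theorem}

\begin{proof}
The forcing of Theorem \ref{matrix} is ccc and has size $\mathfrak c$, so it preserves cardinals and the value of $\mathfrak c$. Suppose that the family it adds is pseudocompact. Take $L$ from Lemma \ref{levels} and let $H=\{i:A_i\in L\}$. Since $\{\ell(A_i):i\in H\}$ is centered, property (1) shows that $H$ has at most one point in each row. By property (2), some branch is almost disjoint from all members of $L$, contrary to the choice of $L$.

Finally, for regular $\lambda\geq\omega_2$, adding $\lambda$ Cohen reals to a model of {\sf GCH} gives $2^{\omega_1}=\mathfrak c=\lambda$. So the hypothesis is consistent with $\kappa<\mathfrak c$.
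\end{proof}

The choice $\kappa=\omega_2$, $\lambda=\omega_3$ recovers the values obtained in \cite{GHRTT}. The choice $\kappa=\omega_1$, $\lambda=\omega_2$ gives the least possible ones.

\medskip

It remains to prove Theorem \ref{matrix}. In the ground model $V$ we have $\kappa^{\omega_1}=\mathfrak c$, so we can list all functions from $\omega_1$ to $\kappa$ as $\{g_x:x\in2^\omega\}$. We identify each $g_x$ with its graph, which has exactly one point in each row. The set $A_i$ will be allowed to have infinite intersection with $b_x$ only if $i\in g_x$.

\begin{definition}
A condition $p\in\mathbb P$ consists of a number $n_p\in\omega$, finite sets $u_p\subseteq\omega_1\times\kappa$ and $E_p\subseteq2^\omega$, and a set $p_i\subseteq2^{<n_p}$ for each $i\in u_p$.

We let $q\leq p$ if $n_q\geq n_p$, $u_q\supseteq u_p$, $E_q\supseteq E_p$, $q_i\cap2^{<n_p}=p_i$ for all $i\in u_p$, and the following hold for all $i,j\in u_p$:
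\begin{enumerate}[label=(\alph*)]
\item if $i\neq j$, then $(q_i\setminus p_i)\cap(q_j\setminus p_j)=\emptyset$;
\item if $i\neq j$ lie in the same row, then $\ell(q_i\setminus p_i)\cap\ell(q_j\setminus p_j)=\emptyset$;
\item if $y\in E_p$ and $i\notin g_y$, then $(q_i\setminus p_i)\cap b_y=\emptyset$.
\end{enumerate}
\end{definition}

The order is transitive, because (a)--(c) can be checked one level at a time. Clearly $|\mathbb P|=\mathfrak c$. Let $G$ be $\mathbb P$-generic over $V$, and put
\[
A_i=\bigcup\{p_i:p\in G,\ i\in u_p\}.
\]

\begin{lemma}\label{basic}
The forcing $\mathbb P$ is ccc, every $A_i$ is infinite, and:
\begin{enumerate}[label=\textup{(\alph*)}]
\item if $i\neq j$, then $A_i\cap A_j$ is finite;
\item if $i\neq j$ lie in the same row, then $\ell(A_i)\cap\ell(A_j)$ is finite;
\item if $y\in2^\omega\cap V$ and $i\notin g_y$, then $A_i\cap b_y$ is finite.
\end{enumerate}
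\end{lemma}

\begin{proof}
By the $\Delta$-system lemma, any uncountable set of conditions contains distinct $p,q$ such that $n_p=n_q$ and $p_i=q_i$ for all $i\in u_p\cap u_q$. Their coordinatewise union extends both, since it adds no node to any $p_i$ or $q_i$.

We can extend any condition $p$ by increasing $n_p$, by enlarging $E_p$, or by adding a new index $i$ with $p_i=\emptyset$. So (a)--(c) follow by genericity from the corresponding clauses of the definition. Given $i\in u_p$, we can also pick a node $t\notin\bigcup_{y\in E_p}b_y$ with $|t|\geq n_p$, add it to $p_i$, and raise $n_p$ to $|t|+1$. Hence $A_i$ is infinite.
\end{proof}

\begin{lemma}\label{maximal}
In $V[G]$, the family $\{A_i:i\in\omega_1\times\kappa\}$ is maximal.
\end{lemma}

\begin{proof}
Suppose that an infinite $Y\subseteq2^{<\omega}$ is almost disjoint from every $A_j$. If $Y\cap b_x$ is infinite for some $x\in2^\omega\cap V$, fix such an $x$ and replace $Y$ by $Y\cap b_x$. Otherwise, fix any $x\in2^\omega\cap V$. In both cases,
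\begin{equation}\tag{$*$}
Y\cap b_y\text{ is finite for all }y\in 2^\omega\cap V\text{ other than }x.
\end{equation}

Take a nice name $\dot Y=\bigcup_{t\in 2^{<\omega}}\{\check t\}\times W_t$ for $Y$. The antichains $W_t$ are countable, so some row $R$ is disjoint from $u_w$ for all $w\in\bigcup_tW_t$. Let $i$ be the point of $g_x$ in $R$. Since $Y\cap A_i$ is finite, there is $p\in G$ with $i\in u_p$ and
\[
p\Vdash\dot Y\cap\dot A_i\subseteq2^{<n_p}.
\]
By $(*)$ and the assumption on $Y$, there is $t\in Y$ such that $|t|\geq n_p$ and
\[
t\notin\bigcup_{j\in u_p}A_j\ \cup\bigcup_{y\in E_p\setminus\{x\}}b_y.
\]
Choose $w\in G\cap W_t$, and then $q\in G$ with $q\leq p,w$ and $n_q>|t|$. Let $r$ be the condition obtained from $q$ by changing only the coordinates in $u_p\cap R$, as follows:
\[
r_i=p_i\cup\{t\},\qquad r_j=p_j\quad\text{for }j\in(u_p\cap R)\setminus\{i\}.
\]

We have $r\leq w$, because $q\leq w$ and no coordinate in $u_w$ was changed. We claim that also $r\leq p$. Clearly $r_j\cap2^{<n_p}=p_j$ for all $j\in u_p$. As $q\leq p$, and deleting nodes cannot violate (a)--(c), only the node $t\in r_i$ has to be checked.
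\begin{enumerate}[label=(\alph*)]
\item If $j\in u_p\setminus\{i\}$, then $r_j\subseteq q_j\subseteq A_j$, so $t\notin r_j$.
\item If $j\in u_p\setminus\{i\}$ lies in the same row as $i$, then $r_j\setminus p_j=\emptyset$.
\item If $y\in E_p$ and $i\notin g_y$, then $y\neq x$, so $t\notin b_y$.
\end{enumerate}
Thus $r$ extends $p$ and forces $\check t\in\dot Y\cap\dot A_i$. Since $|t|\geq n_p$, this contradicts the choice of $p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{matrix}]
By Lemmas \ref{basic} and \ref{maximal}, the sets $A_i$ are distinct and form a MAD family with property (1). For (2), let $H\in V[G]$ have at most one point in each row, and extend it to the graph of a function $h:\omega_1\to\kappa$. As $\mathbb P$ is ccc, there is in $V$ a sequence $(C_\alpha:\alpha<\omega_1)$ of countable sets with $h(\alpha)\in C_\alpha$ for all $\alpha$. Since $\kappa$ is uncountable, there is $x\in2^\omega\cap V$ with $g_x(\alpha)\notin C_\alpha$ for all $\alpha$. Then $H\cap g_x=\emptyset$, so by Lemma \ref{basic}(c) the branch $b_x$ is almost disjoint from all $A_i$ with $i\in H$.
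\end{proof}

\end{document}
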